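\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\wPN}{\ensuremath{\omega}PN}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\eff}{\mathit{effect}}
\newcommand{\hf}{\lfloor d/2\rfloor!}
\newcommand{\inc}{\mathrel{{+}{=}}}
\newcommand{\dec}{\mathrel{{-}{=}}}
\newcommand{\mul}{\mathrel{{*}{=}}}
\newcommand{\add}{\mathtt{add}}
\newcommand{\sweep}{\mathtt{sweep}}
\newcommand{\timer}{\mathtt{timer}}
\newcommand{\undo}{\mathtt{undo}}
\newcommand{\tick}{\mathit{tick}}
\newcommand{\Loop}[1]{\mathbf{loop}\,\{#1\}}
\newcommand{\For}[2]{\mathbf{for}\ #1\ \mathbf{do}\ #2}
\newcommand{\val}{\mathrm{val}}

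\title{Shortest self-covering executions of $\omega$-Petri nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that a non-terminating $\omega$-Petri net with $d$ places and
  finite arc weights at most $n\geq\max(2,d)$ has a self-covering
  execution of length at most $n^{e(d)}$, where
  $e(d)=\hf\cdot 2^{O(\sqrt d)}$. We also show that the exponent
  $\hf\cdot 2^{\Omega(\sqrt d)}$ is necessary, already for plain Petri
  nets. The exponent was previously known to lie between
  $2^{\Omega(d)}$ and $2^{O(d\log d)}$. Our bounds also hold for the
  witnesses of unboundedness of plain nets, and give corresponding
  upper and lower bounds on the space needed to decide termination and
  boundedness. In particular, the improvement of Rackoff's exponent to
  $2^{O(d)}$, which is known for coverability, is impossible for these
  two problems.
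\end{abstract}

\section{Introduction}

This paper is about the length of the shortest witness of
non-termination in a Petri net. We work with the $\omega$-Petri nets
(\wPN) of Geeraerts, Heu{\ss}ner, Praveen and Raskin~\cite{GHPR}, in
which an arc may produce or consume an arbitrary number of tokens. Such
a net has an infinite execution iff it has a \emph{self-covering} one,
that is, a finite execution whose last marking covers an earlier one.
The \textsc{ExpSpace} upper bound for termination in~\cite{GHPR} comes
from a bound on the length of such an execution. For $d$ places, this
bound is a polynomial in the arc weights, of degree $d^{3d}2^{O(d)}$.
We ask for the true degree.

For coverability the corresponding degree is
$2^{\Theta(d)}$~\cite{Lipton,KMSSW}, and one might expect the same
here. The program in Fig.~\ref{fig:example} shows what is different
about self-covering. Suppose that, in $\rho$ rounds, its three inner
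loops are iterated $\nu$, $a$ and $b$ times in total, and that no
counter has decreased. Then $sa\leq\nu\leq(s+1)b$ and $a-b\geq\rho$,
so $\nu\geq s(s+1)\rho$. Now use two complementary places to limit the
first loop to $s(s+1)$ iterations per round. This loop must then be
iterated \emph{exactly} $s(s+1)$ times in every round. With $r$
counters in the role of $x$ and $y$, one counts exactly up to about
$s^r$. We shall see that these counters can be used again to raise the
new number to a high power, so that each further exponentiation costs
only two places.

\begin{figure}[ht]
  \centering
  $\begin{array}{l}
    \mathbf{repeat\ forever}\\
    \qquad\Loop{x\inc1;\ y\dec1}\\
    \qquad\Loop{x\dec s;\ z\inc1}\\
    \qquad\Loop{y\inc s+1;\ z\dec1}\\
    \qquad z\dec1
  \end{array}$
  \caption{Counting with the identity
    $\frac1s-\frac1{s+1}=\frac1{s(s+1)}$.}
  \label{fig:example}
\end{figure}

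Our main result is that the degree is
\[
  \hf\cdot 2^{\Theta(\sqrt d)} .
\]
First, in Section~\ref{sec:upper}, we prove the upper bound for all
\wPN\ (Theorem~\ref{thm:upper}). Rackoff's induction solves one linear
system per place. We show that one system per \emph{two} places is
enough, and that the rank of these systems is, in effect, only
\emph{half} the number of remaining places. Second, in
Section~\ref{sec:lower}, we develop the example into a family of plain
nets that gives the lower bound (Theorem~\ref{thm:lower}). Finally, in
Section~\ref{sec:space}, we derive space bounds for termination and
boundedness (Theorem~\ref{thm:space}). Table~\ref{tab:results} lists
the results. We do not determine the constant in the factor
$2^{\Theta(\sqrt d)}$: up to polynomials in $d$, this factor lies
between $e^{\sqrt{d/2}}$ and $e^{4\sqrt d}$.

\begin{table}[ht]
  \caption{The exponent $e(d)$ in the worst-case length $n^{e(d)}$ of a
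    shortest self-covering execution. The same bounds hold for strictly
    self-covering executions.}
  \label{tab:results}
  \centering\medskip
  \renewcommand{\arraystretch}{1.4}
  \begin{tabular}{|l||l|l|}
    \hline
    & Earlier work & This paper\\ \hline\hline
    Upper bound & $2^{O(d\log d)}$ \cite{Rackoff,RY,GHPR}
      & $\hf\cdot2^{O(\sqrt d)}$ (Section~\ref{sec:upper})\\ \hline
    Lower bound & $2^{\Omega(d)}$ \cite{Lipton,RY}
      & $\hf\cdot2^{\Omega(\sqrt d)}$ (Section~\ref{sec:lower})\\ \hline
  \end{tabular}
\end{table}

\paragraph{Related works}
Rosier and Yen~\cite{RY} analysed how the bounds of
Lipton~\cite{Lipton} and Rackoff~\cite{Rackoff} for boundedness depend
on the dimension, and obtained the gap shown in
Table~\ref{tab:results}. K\"unnemann, Mazowiecki, Sch\"utze,
Sinclair-Banks and W\k{e}grzycki~\cite{KMSSW} closed the analogous gap
for coverability at its lower end; see also~\cite{SS}. For
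unboundedness, the most recent bound we know of is due to Czerwi\'nski
\textit{et al.}~\cite{CGOSZ}. They keep the exponent $2^{O(d\log d)}$,
but replace $d$ by the geometric dimension, which is at most $d$. Our
lower bound shows that the logarithm cannot be removed from their
result either.

Our upper bound uses Rackoff's induction and his linear systems over
simple cycles, and the \emph{thin} vectors of~\cite{KMSSW}. Pumping
forwards and backwards in a projection of a cycle, and joining the two
ends by reordered cycles, follows Leroux's work on mutual
reachability~\cite{Ler13,Ler19}. What we add is the chain of closed
sets and the rank argument along it. Our lower bound uses Lipton's zero
tests on complementary places, and weak multiplication as
in~\cite{Hack}. Forcing large values by divisibility, and checking many
loops with one controlling counter, are ideas from the lower bounds for
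reachability~\cite{CLLLM,CO}. The timers built from partial fractions,
and the sharing of their counters between all levels, are new to our
knowledge.

\medskip\noindent\textbf{Remark}: the longer proofs of lemmas are given
in full in the appendix.

\section{$\omega$-Petri nets}\label{sec:prelim}

\paragraph{Syntax}
An \wPN\ $\Nn=\langle P,T,m_0\rangle$ has a finite set $P$ of places, a
finite set $T$ of transitions and an initial marking $m_0\in\NN^P$.
Each transition $t$ has input and output weights
$I(t),O(t)\in(\NN\cup\{\omega\})^P$. The net is \emph{plain} if no
weight is $\omega$. Throughout, $d=|P|\geq1$, and $n\geq\max(2,d)$ is
an integer that bounds all finite weights. Vectors are compared
componentwise, and $x|_K$ is the restriction of $x$ to $K\subseteq P$.

\paragraph{Semantics}
Firing $t$ removes $I(t)(p)$ tokens from each place $p$, which must
hold that many, and then adds $O(t)(p)$ tokens. Each weight $\omega$
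stands for a natural number chosen anew at each firing. We also use the
deterministic \emph{$\omega$-semantics} on \emph{$\omega$-markings}
$m\in(\NN\cup\{\omega\})^P$. There, an input weight $\omega$ is read as
$0$, an output weight $\omega$ sets the place to $\omega$, and a place
that holds $\omega$ keeps this value. With the same convention,
$\eff(t)=O(t)-I(t)$, and the effect of a sequence is the sum of the
effects of its transitions. A sequence is \emph{firable on $K$} if it
is firable when the places outside $K$ are ignored. Note that a place
with $n\ell$ tokens cannot block a sequence of length $\ell$.

\paragraph{Problems}
A net \emph{terminates} if it has no infinite execution, and is
\emph{bounded} if it has finitely many reachable markings. An execution
$m_0\xrightarrow{\sigma}m\xrightarrow{\pi}m'$ with $\pi$ non-empty is
\emph{self-covering} if $m'\geq m$, and \emph{strictly} so if also
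$m'\neq m$. An \wPN\ fails to terminate iff it has a self-covering
execution~\cite[Lemma~3]{GHPR}. A plain net is unbounded iff it has a
strictly self-covering execution~\cite{KM}.

A \emph{lasso} from an $\omega$-marking $m$ is a pair $(\sigma,\pi)$
such that $\sigma\pi$ is firable from $m$ in the $\omega$-semantics,
$\pi$ is non-empty and $\eff(\pi)\geq0$. Its length is $|\sigma\pi|$.
It is \emph{strict} if $\eff(\pi)\neq0$.

\begin{lemma}\label{lem:lasso}
  The pair $(\sigma,\pi)$ labels a (strictly) self-covering execution
  iff it is a (strict) lasso from $m_0$.
\end{lemma}
\begin{proof}
  The $\omega$-semantics and $\eff$ bound the actual markings and
  effects from above, which gives one direction. For the other, let
  each $\omega$-input consume nothing and each $\omega$-output produce
  $n|\sigma\pi|+1$ tokens.
\end{proof}

\paragraph{Thin vectors}
Fix positive integers $\tau_1\leq\dots\leq\tau_b$.
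Following~\cite{KMSSW}, a vector in $(\NN\cup\{\omega\})^b$ is
\emph{thin} if its $j$-th smallest entry is less than $\tau_j$ for
every $j$. Sorting the coordinates shows the following.
\begin{enumerate}
\item[(T1)] There are at most $b!\,\tau_1\cdots\tau_b$ thin vectors.
\item[(T2)] An antichain of thin vectors has at most
  $b!\,\tau_1\cdots\tau_{b-1}$ elements, because two vectors that
  differ in one coordinate only are comparable.
\item[(T3)] If a vector is not thin, there is a set of $j<b$
  coordinates outside which all its entries are at least $\tau_{j+1}$.
\end{enumerate}

\section{Sharpening the Rackoff technique for \wPN}\label{sec:upper}

The main work is to shorten a cycle of a plain net. The prefix that
leads to the cycle, and the $\omega$-arcs, are handled at the end of
the section.

Until then, fix a plain net, a set $Q\subseteq P$, and a sequence $\pi$
that is firable on $Q$ from some $c\in\NN^Q$ and has effect zero on
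\emph{all} of $P$. Fix also a non-empty set $F$ of at most $d+1$
transitions of $\pi$. Transitions that do not occur in $\pi$ are
discarded.

\begin{definition}
  Let $K\subseteq Q$. A \emph{$K$-solution} from $x\in\NN^K$ is a pair
  $(\alpha,\zeta)$ such that $\alpha\zeta$ is firable on $K$ from $x$,
  and $\zeta$ has effect zero on $P$ and contains every transition of
  $F$. Its length is $|\alpha\zeta|$.
\end{definition}

We look for a short $Q$-solution from $c$.

\paragraph{Projections of the cycle}
For $K\subseteq Q$, let $G_K$ be the graph whose vertices are the
restrictions to $K$ of the markings visited by $\pi$ from $c$, and
whose labelled edges are the restrictions of the steps of this
execution. It is strongly connected, and its walks are firable on $K$.
A walk of $G_J$ projects to a walk of $G_K$ when $K\subseteq J$. Let
$N_K$ be the number of vertices of $G_K$, and put $S_K=n^3N_K$. Let
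$\Lambda_K\subseteq\QQ^P$ be the space spanned by the effects of the
closed walks of $G_K$. Its vectors vanish on $K$.

The first lemma says that the cost of cancelling a closed walk is
governed by a rank.

\begin{lemma}\label{lem:cancel}
  Let $K\subseteq Q$, $J\subseteq P$ and $r=\dim(\Lambda_K|_J)$. For
  every closed walk $\rho$ of $G_K$ with $|\rho|\leq S_K$, there is a
  closed walk $\overline\rho$ at the same vertex such that
  $\eff(\rho\overline\rho)|_J=0$ and
  $|\rho\overline\rho|\leq S_K^{r+2}$.
\end{lemma}

Call $K\subseteq Q$ \emph{closed} if the vertices of $G_K$ form an
antichain. The empty set is closed. The second lemma says that only a
closed set with few vertices can prevent us from making many places
large at once.

\begin{lemma}\label{lem:lift}
  Let $K$ be closed, let $M\geq S_K^2$ be an integer, and put
  $H=MS_K^2$. Assume that $S_J\geq H^{3^{|J\setminus K|-2}}$ for every
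  closed $J\supsetneq K$. Let $\emptyset\neq B\subseteq Q\setminus K$
  and let $x$ be a vertex of $G_{K\cup B}$. Then some walk of $G_K$ of
  length at most $H^{3^{|B|-1}}$ is firable on $K\cup B$ from $x$, and
  leads to a marking with at least $M$ tokens in every place of $B$.
  Likewise, some such walk leads from a marking of this kind to $x$.
\end{lemma}

\paragraph{A chain of closed sets}
Put $\eta(K)=3^{-|K|}\log_nS_K$. Let $K_0$ minimise $\eta$ among all
closed sets. As long as $K_s$ has a closed strict superset, let
$K_{s+1}$ minimise $\eta$ among these supersets. Write $S_s$ and
$\Lambda_s$ for $S_{K_s}$ and $\Lambda_{K_s}$, and put
$B_s=K_{s+1}\setminus K_s$. Define the \emph{gap} $g_s$ by
\begin{equation}\label{eq:gap}
  \log S_{s+1}=g_s\,3^{|B_s|-2}\log S_s ,
\end{equation}
and put $g_s=\infty$ for the last set of the chain.

The set $K_{s+1}$ was a candidate when $K_s$ was chosen. Hence
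$\eta(K_{s+1})\geq\eta(K_s)$, that is, $g_s\geq9$. It follows that
$|B_s|\geq2$: if $B_s$ were a single place, two vertices of
$G_{K_{s+1}}$ that agree on $K_s$ would be comparable, hence equal, and
we would have $S_{s+1}=S_s$. In particular $S_{s+1}\geq S_s^{g_s}$.
Moreover, $\eta(J)\geq\eta(K_{s+1})$ for all closed $J\supsetneq K_s$,
so
\begin{equation}\label{eq:applies}
  \text{Lemma~\ref{lem:lift} applies to $K_s$ whenever }
  S_s^2\leq M\leq S_s^{g_s-2}.
\end{equation}

Let $\lambda_s$ be the least number such that every vertex of $G_{K_s}$
has a $K_s$-solution of length at most $\lambda_s$, and define $l_s$ by
$n\lambda_s=S_s^{l_s-2}$. Every vertex lies on a closed walk of length
at most $(d+2)N_{K_s}\leq S_s$ that contains $F$. So
Lemma~\ref{lem:cancel}, with $J=P$, gives
\begin{equation}\label{eq:l}
  2\leq l_s\leq\dim\Lambda_s+5\leq d-|K_s|+5 .
\end{equation}
Let $h$ be the least index with $l_h\leq g_h$. Thus $g_s<l_s$ for all
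$s<h$.

\begin{lemma}\label{lem:product}
  There is a $Q$-solution from $c$ of length at most $n^e$, where
  $e=6\cdot3^{|Q|-2h}\,g_0\cdots g_{h-1}\,l_h$.
\end{lemma}
\begin{proof}
  Take $M=\max(S_h^2,n\lambda_h)$, so that $H=MS_h^2\leq S_h^{2l_h}$.
  By \eqref{eq:applies}, a walk of $G_{K_h}$ puts $M$ tokens in every
  place of $Q\setminus K_h$. After it, a shortest $K_h$-solution is
  firable on $Q$. The total length is at most $H^{3^{|Q|-|K_h|}}$.
  Finally, $\eta(K_0)\leq\eta(\emptyset)=3$ and \eqref{eq:gap} give
  $\log_nS_h\leq3\cdot3^{|K_h|-2h}g_0\cdots g_{h-1}$.
\end{proof}

\paragraph{Bounding the gaps}
Inequality \eqref{eq:l} bounds the product of the gaps by roughly
$d(d-2)(d-4)\cdots$, which is too large by a factor of about $2^{d/2}$.
To remove this factor, we show that each block $B_s$ either saves a
whole factor of the product, or lowers the bound on all earlier gaps
by one.

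\begin{definition}
  An index $s<h$ is \emph{pumpable} if, for some $i\leq s$, the space
  $\Lambda_i|_{K_{s+1}}$ has dimension at most $g_i-5$ and contains the
  indicator vector $\mathbf 1_{B_s}$. For $0\leq i\leq h$, let $R_i$ be
  the number of indices $s$ with $i\leq s<h$ that are not pumpable.
\end{definition}

\begin{lemma}\label{lem:pump}
  If $s$ is pumpable, then $g_sl_{s+1}\leq8l_s$.
\end{lemma}

The reason is that the cycles of $G_{K_i}$ can then fill $B_s$ while
restoring $K_s$, so a $K_{s+1}$-solution costs little more than a
$K_s$-solution.

\begin{lemma}\label{lem:rank}
  For all $i<h$, we have $g_i<d-|K_i|-R_i+6$.
\end{lemma}
\begin{proof}
  Assume the contrary, and put $\delta_s=\dim(\Lambda_i|_{K_s})$. We
  show by induction that
  \[
    \delta_s\leq|K_s|-|K_i|-R_i+R_s\qquad(i\leq s\leq h).
  \]
  For $s=i$ both sides are zero. Let the inequality hold for some
  $s<h$. Since $R_s\leq h-s\leq d-|K_{s+1}|+1$, we get
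  \[
    \delta_{s+1}\leq\delta_s+|B_s|\leq d-|K_i|-R_i+1\leq g_i-5 .
  \]
  If $\delta_{s+1}<\delta_s+|B_s|$, the inequality for $s+1$ follows
  from $R_{s+1}\geq R_s-1$. Otherwise $\Lambda_i|_{K_{s+1}}$ contains
  all vectors supported by $B_s$. Then $s$ is pumpable, $R_{s+1}=R_s$,
  and the inequality follows again. For $s=h$ we obtain
  $\dim\Lambda_i\leq\delta_h+d-|K_h|\leq d-|K_i|-R_i$. By \eqref{eq:l},
  $g_i<l_i\leq d-|K_i|-R_i+5$, a contradiction.
\end{proof}

Define
\[
  E(d)=\max\Big\{6\cdot4^v\,\frac{(a+v+6)!}{(v+5)!}\ \Big|\
  a,v\in\NN,\ 2a+v=d\Big\}.
\]
The choice $a=0$ shows that $E(d)\geq6\cdot3^d$. On the other hand,
$(a+v+6)!\leq\hf\,(d+6)^{v/2+7}$ and $y^v/v!\leq e^y$ for $y\geq0$, so
\begin{equation}\label{eq:E}
  E(d)\leq6(d+6)^7\,e^{4\sqrt{d+6}}\,\hf .
\end{equation}

\begin{proposition}\label{prop:cycle}
  There is a $Q$-solution from $c$ of length at most
  $n^{3^{|Q|-d}E(d)}$.
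\end{proposition}
\begin{proof}
  Put $a=R_0$, $f=h-a$ and $v=d-2a$. As $2h\leq d$, we have $v\geq2f$.
  As $|K_i|\geq2i\geq2(a-R_i)$, we have $d-|K_i|\leq v+2R_i$.

  Cut the sequence $0,\dots,h$ after every non-pumpable index smaller
  than $h$. This yields $a+1$ intervals $[i,j]$, for which $R_i$ takes
  the values $a,a-1,\dots,0$. We claim that the factors of
  $g_0\cdots g_{h-1}l_h$ with index in $[i,j]$ have product at most
  $16^{j-i}(v+R_i+6)$. If $i=j<h$, this is Lemma~\ref{lem:rank}.
  Otherwise $j>i$ or $R_i=0$, and by Lemma~\ref{lem:pump} and
  \eqref{eq:l} the product is at most
  \[
    g_i\cdots g_{j-1}l_j\leq8^{j-i}l_i\leq8^{j-i}(v+2R_i+5)
    \leq16^{j-i}(v+R_i+6).
  \]
  Hence $g_0\cdots g_{h-1}l_h\leq16^f(a+v+6)!/(v+5)!$. Since
  $3^{d-2h}16^f=3^{v-2f}4^{2f}\leq4^v$, Lemma~\ref{lem:product} gives
  the result.
\end{proof}

\paragraph{From cycles to executions}
We now return to arbitrary \wPN. The following bound depends neither on
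the initial marking nor on the number of transitions.

\begin{theorem}\label{thm:upper}
  If an \wPN\ has a (strictly) self-covering execution, then it has one
  of length at most $n^{3E(d)}$, and $3E(d)\leq\hf\cdot2^{O(\sqrt d)}$.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:lasso}, we may work with lassos in the
  $\omega$-semantics. Fix a lasso $(\sigma,\pi)$ from $m_0$, and let
  $\Omega$ be the set of places where $\eff(\pi)$ is $\omega$. A lasso
  $(\sigma',\pi')$ is \emph{adequate} if $\eff(\pi')$ is positive
  wherever $\eff(\pi)$ is. An $\omega$-marking is \emph{final} if it
  equals $\omega$ on $\Omega$ and $\pi$ is firable from it. It is
  \emph{good} if a final $\omega$-marking is reachable from it.
  Goodness is preserved by increasing entries, and $\sigma\pi$ shows
  that $m_0$ is good. Put $X=n^{\lceil3^{-d}E(d)\rceil}\geq n^6$.

  First let $m$ be final, and let $Q$ be the set of its finite places.
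  Keep only the transitions of $\pi$ and erase their arcs to and from
  $\Omega$. This leaves a plain net. For each $p\notin\Omega$ with
  $\eff(\pi)(p)>0$, add a transition that removes one token from $p$,
  and append $\eff(\pi)(p)$ copies of it to $\pi$. The resulting
  sequence has effect zero and is firable on $Q$ from $m|_Q$. Let $F$
  consist of the added transitions, of one transition with an
  $\omega$-output on $p$ for each $p\in\Omega$, and of the first
  transition of $\pi$. Apply Proposition~\ref{prop:cycle}, delete the
  added transitions from the solution, and restore the arcs. We obtain
  an adequate lasso from $m$ of length at most $X^{3^{|Q|}}$.

  We now prove, by induction on $k$, that every good $m$ with $k$
  finite places has an adequate lasso of length at most
  $L_k=X^{2\cdot3^k}$. If $k=0$, then $m$ is final. Otherwise use the
  thresholds $\tau_{j+1}=nL_j$ on these $k$ places. By (T1), the number
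  of thin vectors is at most $k!\,n^kX^{3^k-1}\leq L_k/2$. A shortest
  path from $m$ to a final $\omega$-marking has no repetition. So,
  within $L_k/2$ steps, it reaches a good $m'$ that is final or not
  thin. If $m'$ is final, we add at most $X^{3^k}\leq L_k/2$ steps as
  above. If $m'$ is not thin, (T3) gives $j<k$ places outside which
  $m'\geq nL_j$. Set all other places to $\omega$. By induction, the
  result has an adequate lasso of length at most $L_j\leq L_k/2$, and
  this lasso is firable from $m'$ too.

  We conclude with $L_d\leq n^{3E(d)}$ and \eqref{eq:E}.
\end{proof}

\section{A matching lower bound for plain PN}\label{sec:lower}

We describe nets by programs. These are built from commands $x\inc a$
and $x\dec a$ (which blocks if $x<a$) by sequential composition,
non-deterministic choice, and $\Loop{C}$, which runs $C$ any number of
times. All procedures below are macros. A program with at most $n$
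control locations is a plain net with two more places: location $\ell$
is the marking $(\ell,n-\ell)$ of these places, and a transition
consumes the code of its source and produces that of its target. The
codes are pairwise incomparable, so the repeated part of a
self-covering execution is a closed path of the program.

Fix $h\geq1$ and $k\geq h+2$. The net will have $d=k+h+16$ places. We
assume $n\geq2^{c_0d^2}$, for a sufficiently large absolute constant
$c_0$.

\paragraph{The numbers}
Put $q=2^{k+1}$ and $A_1=n$. For $1\leq i\leq h$ and $i<j\leq k$, put
\begin{align*}
  s_{i,j}&=A_i+qj, & A_{i+1}&=\prod_{j=i+1}^ks_{i,j}, &
  \phi_i&=(k-i-1)!\,q^{k-i-1},\\
  c_{i,j}&=\binom{k-i-1}{j-i-1}, & \epsilon_{i,j}&=(-1)^{j-i-1}.
\end{align*}
Then $A_{i+1}\geq A_i^{k-i}\geq A_i^2$ and $q\leq\phi_i\leq n/2$. The
partial fraction expansion
$\sum_{l=0}^r(-1)^l\binom rl/(y+ql)=r!\,q^r/\prod_{l=0}^r(y+ql)$ gives
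\begin{equation}\label{eq:pf}
  \sum_{j>i}\frac{\epsilon_{i,j}\,c_{i,j}}{s_{i,j}}
  =\frac{\phi_i}{A_{i+1}} .
\end{equation}

\paragraph{The counters}
We use places $z,x_1,\dots,x_k$ and
$\overline x_1,\dots,\overline x_h$. For $j\leq h$, the places
$x_j,\overline x_j$ form \emph{pair $j$}: after the initialisation,
every update of $x_j$ comes with the opposite update of
$\overline x_j$.

There are levels $i=1,\dots,h+1$. Level $i$ measures each $x_j$ with
$j\geq i$ in a signed unit $U_{i,j}$, and sees a linear form $Z_i$ in
place of $z$:
\begin{align*}
  U_{1,j}&=1, & U_{i+1,j}&=-\epsilon_{i,j}\,s_{i,j}\,U_{i,j}, &
  \xi_{i,j}&=x_j/U_{i,j},\\
  Z_1&=z, & Z_{i+1}&=Z_i+\sum_{j>i}\frac{c_{i,j}}{s_{i,j}}\,\xi_{i,j}.
\end{align*}
The \emph{capacity} of pair $j$ is $C_j=A_{j+1}|U_{j,j}|$. The
initialisation will ensure that $x_j+\overline x_j\leq C_j$, so that
$\xi_{j,j}$ ranges over an interval of length at most $A_{j+1}$.

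\paragraph{The timers}
Level $i$ offers instructions $\add_i(j,a)$ for $j\geq i$ and
$a\in\{\pm1,\pm A_i\}$. They are meant to add $a$ to $\xi_{i,j}$ and to
leave $Z_i$ unchanged. The instruction $\add_1(j,a)$ just adds $a$ to
$x_j$. For $i\leq h$, we write $\add_i(j,\pm s_{i,l})$ for
$\add_i(j,\pm A_i)$ followed by $ql$ copies of $\add_i(j,\pm1)$. For
$j>i$ and $e=\pm1$, define
\begin{align*}
  \add_{i+1}(j,e)&:\quad
    \add_i(j,-e\,\epsilon_{i,j}s_{i,j});\ \
    z\inc e\,\epsilon_{i,j}c_{i,j}\\
  \sweep_i(s,C)&:\quad
    \Loop{\add_i(i,1)};\ \ \Loop{\add_i(i,-s);\ C}\\
  \undo_i(j)&:\quad\sweep_i\big(s_{i,j},\add_{i+1}(j,1)\big).
\end{align*}
For a command $\tick$, the program $\timer_i(\tick)$ is as follows.
\begin{enumerate}
\item Choose $Y\subseteq\{i+1,\dots,k\}$, and run $\undo_i(j)$ for each
  $j\in Y$.
\item Run the \emph{main sweep} $\sweep_i(1,C)$, where $C$ runs
  $\add_i(j,\epsilon_{i,j})$ for each $j>i$, and then $\tick$.
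\item Run $\undo_i(j)$ for each $j>i$ outside $Y$. Finish with
  $z\dec\phi_i$.
\end{enumerate}
Finally, $\add_{i+1}(j,eA_{i+1})$ is $\timer_i(\add_{i+1}(j,e))$. Each
level multiplies the program size by $2^{O(k)}$, so all these programs
have size $2^{O(k^2)}$. An \emph{external} tick is a command that moves
one token between two places not mentioned so far.

\paragraph{Soundness}
An execution of $\add_i(j,a)$ need not have the intended effect, since
loops may stop early. The next lemma says that no deviation is
profitable, for a whole box of \emph{prices} of the counters. The box
of level $i+1$ fits inside that of level $i$, and this is why the
levels can share their counters. We write $\Delta$ for the change of a
quantity over a complete execution of a command.

\begin{lemma}\label{lem:sound}
  Assume $x_j+\overline x_j\leq C_j$ for all $j\leq h$.
  \begin{enumerate}
  \item[(a)] For all $\kappa_i,\dots,\kappa_k\in[0,2^k/A_i]$, every
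    execution of $\add_i(j,a)$ satisfies
    $\Delta\big(Z_i+\sum_{l\geq i}\kappa_l\xi_{i,l}\big)\leq\kappa_ja$.
  \item[(b)] If $\tick$ is external, every execution of
    $\timer_h(\tick)$ has $\Delta Z_{h+1}\leq0$. In case of equality,
    it runs $\tick$ at least $A_{h+1}$ times.
  \item[(c)] $Z_{h+1}$ is a non-negative combination of
    $z,x_1,\dots,x_k$.
  \end{enumerate}
\end{lemma}

\paragraph{Completeness}
The intended executions do exist. Say that pair $l$ is \emph{at rest}
if $\xi_{l,l}$ has its least possible value.

\begin{lemma}\label{lem:complete}
  Assume $x_j+\overline x_j=C_j$ for all $j\leq h$, and let all places
  outside these pairs take values in $\mathbb Z$.
  \begin{enumerate}
  \item[(a)] Let pairs $1,\dots,i-1$ be at rest, and assume
    $0\leq x_j+aU_{i,j}\leq C_j$ if $j\leq h$. Then $\add_i(j,a)$ has
    an execution of length at most $A_i^3$ with $\Delta\xi_{i,j}=a$,
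    $\Delta Z_i=0$, and $\Delta x_l=0$ for $l\neq j$.
  \item[(b)] If all pairs are at rest and $\tick$ is external, then
    $\timer_h(\tick)$ has an execution of length at most $A_{h+1}^3$
    that runs $\tick$ exactly $A_{h+1}$ times and restores
    $z,x_1,\dots,x_k$.
  \end{enumerate}
\end{lemma}

\paragraph{The net}
Put $A=A_{h+1}$. A \emph{register} $\mathsf r$ consists of two places
$\mathsf r,\overline{\mathsf r}$, and its value $\val(\mathsf r)$ is
their sum. If $C$ does not use these places, we write
$\For{\mathsf r}{C}$ for
\[
  \Loop{\mathsf r\dec1;\ \overline{\mathsf r}\inc1;\ C};\ \
  \Loop{\overline{\mathsf r}\dec1;\ \mathsf r\inc1}.
\]
This runs $C$ at most $\val(\mathsf r)$ times and preserves
$\val(\mathsf r)$. Call a program \emph{guarded} if each of its loops
decrements, in every iteration, a place that its body never increments.
A non-empty closed path in a guarded program has a negative effect on
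some place, namely that of the outermost loop that it iterates.

We add three registers $\mathsf a,\mathsf t,\mathsf w$, places
$y_l,\overline y_l$ for $l=1,2,3$, and a place $\mathsf f$. With the
two control places, this makes $k+h+16$ places. All but the control
places are initially empty.

\begin{lemma}\label{lem:init}
  There is a guarded program $\mathtt{init}$ of size $k^{O(1)}$, with
  constants at most $n$, after which $x_j+\overline x_j\leq C_j$ for
  $j\leq h$ and $y_l+\overline y_l\leq A$ for $l\leq3$. One of its
  executions ends with equality in all these bounds, with pairs
  $1,\dots,h$ at rest, with $y_1=y_2=y_3=\overline{\mathsf w}=0$, and
  with $A^{10}$ tokens in each of $\mathsf w,z,x_{h+1},\dots,x_k$.
\end{lemma}

Let $\Mm$ be a non-deterministic machine with three counters, with
increments, decrements and zero tests, and with at most $2^{d^2}$
instructions. Assume that its counters never exceed $A$ when it starts
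from zero, and that they are zero when it accepts. We simulate its
counters by $y_1,y_2,y_3$, with opposite updates on
$\overline y_1,\overline y_2,\overline y_3$. A zero test of $y_l$ is
replaced by
\[
  \timer_h(\overline y_l\dec1;\ y_l\inc1);\ \
  \timer_h(y_l\dec1;\ \overline y_l\inc1).
\]
The net $\Nn_\Mm$ runs $\mathtt{init}$, and then repeats the following
\emph{round} forever.
\begin{enumerate}
\item $\For{\mathsf w}{\mathsf f\inc1}$.
\item Test $y_1,y_2,y_3$ for zero, and simulate $\Mm$ until it accepts.
  Every transition of this step also consumes one token from
  $\mathsf f$.
\end{enumerate}
The program has size $2^{O(d^2)}$. So the number of transitions, the
weights and the initial marking of $\Nn_\Mm$ are all bounded by $n$.

\begin{proposition}\label{prop:net}
  If $\Mm$ accepts, then $\Nn_\Mm$ is unbounded. If $\Nn_\Mm$ has a
  self-covering execution, then $\Mm$ accepts and this execution has
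  length at least $A$.
\end{proposition}
\begin{proof}
  Let $\Mm$ accept. Start with the execution of $\mathtt{init}$ given by
  Lemma~\ref{lem:init}. A shortest accepting run has at most
  $n(A+1)^3$ steps, and $n^2\leq A$. By Lemma~\ref{lem:complete},
  step~2 can thus be done with at most $A^9$ transitions, so $A^{10}$
  tokens suffice in $\mathsf f,z,x_{h+1},\dots,x_k$. Such a round
  increases $\mathsf f$ and restores all other places. It can be
  repeated forever.

  Conversely, let $\pi$ be the repeated part of a self-covering
  execution. Since $\mathtt{init}$ and step~1 are guarded, $\pi$
  contains a transition of step~2. This transition consumes from
  $\mathsf f$, so $\pi$ also visits step~1. As $\pi\pi$ is firable, we
  may rotate $\pi$ so that it consists of complete rounds. The sums
  $x_j+\overline x_j$ and $y_l+\overline y_l$ are constant after
  $\mathtt{init}$, so Lemma~\ref{lem:sound} applies. By part~(c), $\pi$
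  does not decrease $Z_{h+1}$. Only the calls of $\timer_h$ change this
  form. By part~(b), each of these calls therefore ticks at least $A$
  times, and so $|\pi|\geq A$. Each zero test of $y_l$ in $\pi$ begins
  by removing at least $A$ tokens from $\overline y_l$. Since
  $y_l+\overline y_l\leq A$, it begins with $y_l=0$. Hence each round
  of $\pi$ simulates an accepting run of $\Mm$.
\end{proof}

\begin{theorem}\label{thm:lower}
  Let $E'(d)=\hf\;e^{\sqrt{d/2}}\,d^{-10}$. For all sufficiently large
  $d$ and all $n\geq2^{c_0d^2}$, there is an unbounded (hence
  non-terminating) plain net with $d$ places, all of whose
  self-covering executions have length at least $n^{E'(d)}$. Its number
  of transitions, its weights and its initial marking are bounded by
  $n$.
\end{theorem}
\begin{proof}
  Let $v$ be the largest integer such that $v\leq\sqrt{d/2}$ and $d-v$
  is odd. Put $h=(d-v-17)/2$ and $k=h+v+1$, so that $k+h+16=d$. From
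  $A_{i+1}\geq A_i^{k-i}$ and Stirling's formula we get, for large $d$,
  \[
    \log_nA\geq\frac{(h+v)!}{v!}
    \geq\hf\,\frac{(d/2)^{(v-17)/2}}{v!}
    \geq\hf\;d^{-9}\,\frac{v^v}{v!}\geq E'(d).
  \]
  Apply Proposition~\ref{prop:net} to a machine that accepts at once.
\end{proof}

Control states cost two places, and replacing $d$ by $d\pm2$ changes
$\hf$ by a factor $O(d)$. So the exponent $\hf\cdot2^{\Theta(\sqrt d)}$
is also the right one for $d$-dimensional vector addition systems with
states.

\section{Space complexity of termination and boundedness}
\label{sec:space}

In this section, $n$ also bounds the number of transitions and the
initial marking. Coverability in plain nets can be decided in
non-deterministic space $2^{O(d)}\log n$~\cite{KMSSW}. The next theorem
separates termination and boundedness from it, with no complexity
assumption.

\begin{theorem}\label{thm:space}
  Non-termination and unboundedness of \wPN\ can be decided in
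  non-deterministic space $\hf\cdot2^{O(\sqrt d)}\log n$. Even for
  plain nets, there is no constant $c$ such that one of them can be
  decided in non-deterministic space $O(\hf\,(\log n)^c)$.
\end{theorem}
\begin{proof}
  Guess a lasso within the length bound of Theorem~\ref{thm:upper}, one
  transition at a time. It suffices to store the current
  $\omega$-marking, the effect of the repeated part so far, and a step
  counter. This decides non-termination. Erasing the $\omega$-input
  arcs preserves boundedness~\cite[Lemma~7]{GHPR}. So an \wPN\ is
  unbounded iff it has a strict lasso or can fire a transition with an
  $\omega$-output. The latter is a coverability question in the plain
  net formed by the remaining transitions.

  For the lower bound, the hierarchy theorem for non-deterministic
  space~\cite{Imm} gives a language $L$ in $\mathrm{NSPACE}(m)$ but not
  in $\mathrm{NSPACE}(m/\log m)$. Given a long word of length $m$, take
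  the least $d$ in the range of Theorem~\ref{thm:lower} with
  $E'(d)\geq m$, and put $n=2^{\lceil c_0\rceil d^2}$. Then
  $E'(d)=O(dm)$ and $\log m=\Theta(d\log d)$. Encode the two halves of
  the tape of a linear-space machine for $L$ as numbers~\cite{FMR}.
  This gives a three-counter machine $\Mm$, with $O(m)$ instructions
  and counters bounded by $2^{O(m)}\leq n^m\leq A$, that accepts iff
  the word is in $L$. By Proposition~\ref{prop:net}, $\Nn_\Mm$ is
  unbounded and non-terminating if the word is in $L$, and is bounded
  and terminating otherwise. Each bit of $\Nn_\Mm$ can be computed in
  space $d^{O(1)}$ by expanding the macros. An algorithm as in the
  statement would thus accept $L$ in non-deterministic space
  $m\,d^{O(1)}e^{-\sqrt{d/2}}=o(m/\log m)$, a contradiction.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:cancel}}

Write $N=N_K$ and $S=S_K$, and restrict all effects to $J$. If $r=0$,
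the empty walk will do. Let $\Theta$ be the set of effects of the simple
cycles of $G_K$. Its vectors have entries of absolute value at most
$nN$, and the effect of a closed walk is a sum of such vectors.

The closed walk $\pi$ uses every edge and has effect zero. If we remove
a simple cycle from its multiset of edges, the rest decomposes into
simple cycles. So the cone generated by $\Theta$ contains $-\Theta$, and
equals $\Lambda_K|_J$. Choose a basis of this space in $\Theta$. By
Carath\'eodory's theorem, minus the sum of this basis is a non-negative
combination of at most $r$ vectors of $\Theta$. Together we get at most
$2r$ simple cycles whose effects generate $\Lambda_K|_J$ as a cone.

Let $\rho_0$ be a closed walk, at the same vertex as $\rho$, that meets
all these cycles and has length at most $(2r+1)N\leq S$. Put
$\rho_1=\rho\rho_0$. By Carath\'eodory's theorem again, $-\eff(\rho_1)$
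is a non-negative combination of linearly independent effects $\theta_j$
of chosen cycles. Cramer's rule gives integers $D\geq1$ and
$\mu_j\geq0$ with
\[
  D\,\eff(\rho_1)+\sum_j\mu_j\theta_j=0,\qquad
  D\leq r!\,(nN)^r,\qquad \mu_j\leq r!\,(nN)^{r-1}n|\rho_1| .
\]
Take $\rho_1^D$, and insert $\mu_j$ copies of the $j$-th cycle into the
last copy of $\rho_0$. This closed walk begins with $\rho$ and has
effect zero. Its length is at most
$(r+1)\,r!\,(nN)^r|\rho_1|\leq2(r+1)S^{r+1}\leq S^{r+2}$. \qed

\section{Proof of Lemma~\ref{lem:lift}}

Put $\ell_0=0$, and $\ell_j=H^{3^{j-1}}$ for $j\geq1$. We use the
thresholds $\tau_{j+1}=M+n\ell_j$, and put
$V_b=N_K\,b!\,\tau_1\cdots\tau_b$. Then
\begin{equation}\label{eq:V}
  n^4V_b<\ell_b\qquad(1\leq b\leq d).
\end{equation}
Indeed, $n^4V_1=nS_KM<H$, and
$V_{b+1}\leq2n^2\ell_bV_b\leq\ell_b^2V_b$ for $1\leq b<d$.

We find a walk of length at most $\ell_b$ by induction on $b=|B|$,
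taking the empty walk for $b=0$. Let $b\geq1$ and $J=K\cup B$. Call
$y\in\NN^J$ \emph{safe} if some vertex $u$ of $G_J$ satisfies $y\geq u$
and $y|_K=u|_K$. We claim that a walk of $G_K$ leads from $x$, through
safe markings, to a safe marking that is not thin on $B$.

If $J$ is not closed, then $G_J$ has distinct vertices $u\leq u'$. They
agree on $K$, as $K$ is closed. Walk in $G_J$ from $x$ to $u$, and then
repeat the transitions of a walk from $u$ to $u'$. All markings are
safe, and some place of $B$ grows without bound.

If $J$ is closed, then some vertex of $G_J$ is not thin on $B$, and we
walk to it. Indeed, otherwise (T2) gives $N_J\leq bV_{b-1}$. For $b=1$
this yields $S_J\leq S_K<H^{1/3}$. For $b\geq2$ it yields
$S_J\leq n^4V_{b-1}<H^{3^{b-2}}$, by \eqref{eq:V}. Both contradict the
hypothesis, and the claim is proved.

Stop at the first marking $y$ that is not thin on $B$, and cut out
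repetitions. By (T1), at most $V_b$ steps remain. By (T3), there is
$B'\subsetneq B$ such that $y\geq M+n\ell_{|B'|}$ on $B\setminus B'$.
Let $u$ witness that $y$ is safe, and append the walk that the
induction hypothesis gives for $u|_{K\cup B'}$. It is firable on $J$
from $y$, and leaves at least $M$ tokens in every place of $B$. The
total length is at most $V_b+\ell_{b-1}\leq\ell_b$.

For the last sentence of the lemma, exchange $I$ and $O$ and read $\pi$
backwards. This reverses the edges of all the graphs and does not
change their vertices. \qed

\section{Proof of Lemma~\ref{lem:pump}}

We use the Steinitz lemma in the form of~\cite{GS}: for any norm on
$\mathbb R^d$, finitely many vectors of norm at most $1$ with sum zero
can be ordered so that all partial sums have norm at most $d$. By
subtracting their mean, vectors of norm at most $\beta$ with sum $w$
can be ordered so that all partial sums are within $2d\beta$ of the
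segment $[0,w]$.

Let $i\leq s$ witness that $s$ is pumpable. Write $J=K_{s+1}$,
$G=G_{K_i}$, $N=N_{K_i}$, $S=S_i$, $\Sigma=S_{s+1}$ and
$r=\dim(\Lambda_i|_J)$, and restrict all effects to $J$. Note that
$S^{r+5}\leq S^{g_i}\leq\Sigma$. Let $x$ be a vertex of $G_J$. We build
a sequence, firable on $J$, that leads from $x$ to
$x+D\,\mathbf1_{B_s}$ for some $D\geq n\lambda_s$.

\medskip\noindent\emph{Step 1: making $J\setminus K_i$ large.}
Put $M_j=\lfloor S_j^{g_j-2}\rfloor\geq S_j^7$. Starting from $x$, apply
Lemma~\ref{lem:lift} to $K_j$, $B_j$ and $M_j$, for $j=s,s-1,\dots,i$
in turn. This is allowed by \eqref{eq:applies}, and because the walk
for $j$ ends in a vertex of $G_{K_j}$. That walk has length at most
$S_{j+1}^3$, by \eqref{eq:gap}. For $j>i$, the walks that follow it
have total length at most $2S_j^3$. So the places of $B_j$ do not block
them, and keep at least $S_j^7-2nS_j^3\geq S_j\geq M_i$ tokens.

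We obtain a walk $\alpha$ of $G$ with $|\alpha|\leq2\Sigma^3$ and
$x\xrightarrow{\alpha}y$ on $J$, where $y\geq M_i\geq S^{r+3}$ on
$J\setminus K_i$. The backward form of Lemma~\ref{lem:lift} gives
$y'\xrightarrow{\alpha'}x$ with the same bounds. Let $\gamma$ be a
shortest path of $G$ from $y|_{K_i}$ to $y'|_{K_i}$, and put
$y''=y'-\eff(\gamma)$. Then $y''$ agrees with $y$ on $K_i$, it is at
least $S^{r+3}-S$ on $J\setminus K_i$, and
$y''\xrightarrow{\gamma\alpha'}x$.

\medskip\noindent\emph{Step 2: decomposing the displacement.}
Let $\Theta$ be the set of effects of the simple cycles of $G$. The
vector $y-y''$ is the effect of the closed walk $\gamma\alpha'\alpha$,
so it is a sum of at most $5\Sigma^3$ vectors of $\Theta$. Next,
$\mathbf1_{B_s}$ lies in the span of $\Theta$. By Cramer's rule, a
positive integer multiple of it is a sum of at most
$r\cdot r!\,(nN)^{r-1}\leq\Sigma/n$ vectors of $\Theta\cup-\Theta$.
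Hence, for some integer $D\geq n\lambda_s$, the vector
$w=y''+D\,\mathbf1_{B_s}-y$ is a sum of at most $6\lambda_s\Sigma^3$
vectors of $\Theta\cup-\Theta$. Order them by the Steinitz lemma, for
the maximum norm. All partial sums are then within $2dnN\leq S$ of
$[0,w]$.

\medskip\noindent\emph{Step 3: firing the summands.}
Each vector of $\Theta\cup-\Theta$ is the effect of a closed walk at
$y|_{K_i}$ of length at most $2S^{r+2}$. Indeed, take a simple cycle
with effect $\theta$. Let $\rho$ be a closed walk at $y|_{K_i}$, of
length at most $2N$, that meets it, and let $\rho'$ be $\rho$ with the
cycle inserted. With the notation of Lemma~\ref{lem:cancel},
$\rho'\,\overline\rho$ has effect $\theta$, and $\rho\,\overline{\rho'}$
has effect $-\theta$.

Fire these closed walks from $y$, in the order of Step~2. Before each
of them, every place of $J\setminus K_i$ holds at least
$S^{r+3}-2S\geq2nS^{r+2}$ tokens, so none is blocked. We reach
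$y''+D\,\mathbf1_{B_s}$, from which $\gamma\alpha'$ leads to
$x+D\,\mathbf1_{B_s}$.

\medskip\noindent\emph{Step 4: counting.}
A shortest $K_s$-solution from $x|_{K_s}$ is now firable on $J$. As
$2S^{r+2}\leq\Sigma$, we get
\[
  \lambda_{s+1}\leq5\Sigma^3+6\lambda_s\Sigma^4+\lambda_s
  \leq\lambda_s\Sigma^5 .
\]
Since $S_s\leq\Sigma^{1/g_s}$ and $g_s<l_s$, this gives
$l_{s+1}\leq7+l_s/g_s\leq8l_s/g_s$. \qed

\section{Proof of Lemma~\ref{lem:sound} (soundness)}

We prove (a) by induction on the level. For $i=1$ it is an equality.
Assume it for some $i\leq h$. Write $M=A_{i+1}$, and drop the index $i$
from $s_{i,j}$, $c_{i,j}$, $\epsilon_{i,j}$, $\xi_{i,j}$ and $\phi_i$.
Let $\kappa'_{i+1},\dots,\kappa'_k\in[0,2^k/M]$. As
$\xi_{i+1,j}=-\epsilon_j\xi_j/s_j$, we have
\begin{equation}\label{eq:price}
  \Phi:=Z_{i+1}+\sum_{j>i}\kappa'_j\xi_{i+1,j}
  =Z_i+\sum_{j>i}\kappa_j\xi_j,\qquad\text{where }
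  \kappa_j=\frac{c_j-\epsilon_j\kappa'_j}{s_j}.
\end{equation}
Since $\kappa'_j\leq1\leq c_j\leq2^{k-2}$, each $\kappa_j$ lies in
$[0,2^k/A_i]$. So the induction hypothesis applies to
$\Phi+\theta\xi_i$, for every $\theta\in[0,2^k/A_i]$. In particular,
every execution of $\add_{i+1}(j,e)$ satisfies
\begin{equation}\label{eq:unit}
  \Delta(\Phi+\theta\xi_i)\leq
  -e\,\epsilon_js_j\kappa_j+e\,\epsilon_jc_j=e\,\kappa'_j .
\end{equation}
For $\theta=0$, this is (a) for the unit instructions of level $i+1$.

\medskip\noindent\emph{Sweeps.}
Suppose that $\theta=g/s$ lies in $[0,2^k/A_i]$, and that every
execution of $C$ has $\Delta(\Phi+\theta\xi_i)\leq g$. We claim that
every execution of $\sweep_i(s,C)$ has $\Delta\Phi\leq gM/s$. Its first
loop does not increase $\Phi$, by the induction hypothesis with price
$0$ on $\xi_i$. Each iteration of its second loop changes
$\Phi+\theta\xi_i$ by at most $-\theta s+g=0$. Over this whole loop,
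$\xi_i$ decreases by at most $M$, because of the capacity of pair $i$.
So $\Delta\Phi\leq\theta M$, as claimed.

\medskip\noindent\emph{Timers.}
Put $\tau=e\kappa'_j$ if the tick is $\add_{i+1}(j,e)$, and $\tau=0$ if
it is external. By \eqref{eq:unit} and the claim, $\undo_i(l)$ has
$\Delta\Phi\leq M\kappa'_l/s_l$. For every admissible $\theta$, the
command $C$ of the main sweep changes $\Phi+\theta\xi_i$ by at most
\[
  g=\sum_{l>i}\epsilon_l\kappa_l+\tau
  =\frac\phi M-\sum_{l>i}\frac{\kappa'_l}{s_l}+\tau ,
\]
where we used \eqref{eq:pf}. Here
$|g-\phi/M|\leq(k/A_i+1)2^k/M\leq q/M\leq\phi/M$. Thus
$0\leq g\leq2\phi/M\leq1/A_i$, and the claim applies to the main sweep
as well. Over the whole timer,
\[
  \Delta\Phi\leq\sum_{l>i}\frac{M\kappa'_l}{s_l}+gM-\phi=M\tau .
\]
This is (a) for $\add_{i+1}(j,eM)$, and completes the induction.

\medskip
For (b), take $i=h$, all $\kappa'_j=0$, and an external tick. Then
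$\Phi=Z_{h+1}$, and we have just shown that $\Delta\Phi\leq0$. Now use
$\theta=0$ throughout. The undo sweeps and the first loop of the main
sweep do not increase $\Phi$, and each iteration of the second loop of
the main sweep increases it by at most $\phi/M$. With $\nu$ ticks we
get $\Delta\Phi\leq\nu\phi/M-\phi$. So $\Delta\Phi=0$ implies
$\nu\geq M$.

For (c), start from zero prices at level $h+1$ and apply
\eqref{eq:price} for $i=h,\dots,1$, giving price $0$ to $\xi_{i,i}$
each time. All prices stay in their boxes, and we end with
$Z_{h+1}=z+\sum_j\kappa_jx_j$, where $\kappa_j\geq0$. \qed

\section{Proof of Lemma~\ref{lem:complete} (completeness)}

Part (a) is clear for level $1$. Assume it for level $i\leq h$, and
keep the notation of the previous proof. The instruction
$\add_{i+1}(j,e)$ consists of level-$i$ instructions that move $x_j$
monotonically by $eU_{i+1,j}$ in total, and of an update of $z$. So it
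has the required execution, with
$\Delta Z_{i+1}=e\epsilon_jc_j-e\epsilon_jc_j=0$. This only needs pairs
$1,\dots,i-1$ to be at rest.

Now consider $\timer_i(\tick)$, with pairs $1,\dots,i$ at rest. In each
$\sweep_i(s,C)$, iterate the first loop $M$ times and the second loop
$M/s$ times, which is an integer. Pair $i$ stays within its range and
returns to rest. Apart from the ticks, the main sweep adds
$\epsilon_lM$ to each $\xi_l$ with $l>i$, and $\undo_i(l)$ subtracts
the same amount. By \eqref{eq:pf}, the main sweep adds $\phi$ to
$Z_{i+1}$. The last command removes $\phi$, and nothing else changes
$Z_{i+1}$. So the total effect is that of $M$ ticks.

It remains to choose $Y$ so that each pair $l$ with $i<l\leq h$ stays
within its range. The ticks alone move $\xi_l$ through an interval of
length at most $Ms_l$, which lies in the range by hypothesis. The other
instructions add an offset. This offset stays between $0$ and
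$\epsilon_lM$ if $l\notin Y$, and between $0$ and $-\epsilon_lM$ if
$l\in Y$. The range of $\xi_l$ has length
\[
  C_l/|U_{i,l}|\geq A_{l+1}s_l\geq M^2s_l\geq Ms_l+2M .
\]
So there is room $M$ on at least one side of the interval, and we
decide accordingly whether $l\in Y$.

These executions consist of $O(k^2qM)$ level-$i$ instructions and single
transitions. Their length is therefore at most $nMA_i^3\leq M^3$. This
proves (a) for level $i+1$. For $i=h$ and an external tick, it proves
(b): all $x_j$ and $Z_{h+1}$ are restored, hence so is $z$. \qed

\section{Proof of Lemma~\ref{lem:init}}

For a register $\mathsf r\neq\mathsf a$ and a constant $b\geq0$, let
$\mathsf r\mul(\mathsf a+b)$ stand for
\[
  \Loop{\mathsf r\dec1;\ \overline{\mathsf r}\inc b;\
    \For{\mathsf a}{\overline{\mathsf r}\inc1}};\ \
  \Loop{\overline{\mathsf r}\dec1;\ \mathsf r\inc1}.
\]
When $\val(\mathsf a)\geq1$, this multiplies $\val(\mathsf r)$ by at
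most $\val(\mathsf a)+b$. If the second place of each register is empty
and all loops are run to exhaustion, then this bound and the bound for
$\mathbf{for}$ are attained, and the second places are empty again at
the end. During $\mathtt{init}$, we treat pair $j$ as a register
$\mathsf x_j$, whose second place is the one that is empty at rest.

The program first puts $n$ tokens in $\mathsf a$, and one token in each
of $\mathsf w,\mathsf x_1,\dots,\mathsf x_h$. It then runs stages
$i=1,\dots,h$. Put $r=k-i\geq2$, and write
\[
  \prod_{j>i}(X+qj)-X=X^r+e_{r-1}X^{r-1}+\dots+e_0 ,
\]
where $0\leq e_l\leq n$. Stage $i$ is as follows.
\begin{enumerate}
\item For each $j=i+1,\dots,k$, run $\mathsf x_i\mul(\mathsf a+qj)$
  and, if $j\leq h$, also $\mathsf x_j\mul(\mathsf a+qj)$.
\item Run $\For{\mathsf a}{\mathsf t\inc1}$.
\item For each $l=r-1,\dots,1$, run $\mathsf t\mul(\mathsf a+0)$ and
  then $\For{\mathsf a}{\mathsf t\inc e_l}$.
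\item Run $\mathsf t\inc e_0$, and then
  $\Loop{\mathsf t\dec1;\ \mathsf a\inc1}$.
\end{enumerate}
We claim that $\val(\mathsf a)+\val(\mathsf t)\leq A_i$ before stage
$i$. This holds for $i=1$. If it holds for $i$, then both values are at
most $A_i$ after item~2. By Horner's rule,
$\val(\mathsf t)\leq A_{i+1}-A_i$ before the last loop, and that loop
preserves the sum of the two values. This proves the claim. It follows
that, after stage $h$, we have $\val(\mathsf a)\leq A$ and
$\val(\mathsf x_j)\leq A_{j+1}\prod_{i<j}s_{i,j}=C_j$.

Finally, the program runs $\mathsf w\mul(\mathsf a+0)$ ten times. It
increments $z,x_{h+1},\dots,x_k$ inside a command
$\mathbf{for}\ \mathsf w$, and it increments
$\overline y_1,\overline y_2,\overline y_3$ inside a command
$\mathbf{for}\ \mathsf a$. The whole program is guarded, and running
every loop to exhaustion gives the required execution. \qed

\end{document}
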